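\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=14cm,height=22cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
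\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{Existence, non-existence and validity\\ for the unsteady Interactive Boundary Layer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear unsteady Interactive Boundary Layer model (IBL), whose linearizations are known to be ill-posed even in analytic spaces. We prove that the model nevertheless has exact solutions, and that they describe Navier--Stokes flows. For small viscosity $\nu$, every analytic datum with positive displacement, of any size and possibly with reversed flow, can be modified by $O(\exp(-c/\sqrt\nu))$ so that it generates a solution on a time interval independent of $\nu$. This solution is unique up to exponentially small terms. For a uniform outer stream, it approximates the Navier--Stokes solution with an error $O(\nu)$, one order better than the Prandtl approximation. The modification cannot be avoided: generic analytic data with constant displacement have no solution in any Gevrey class of order less than $2$.
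\end{abstract}

\section{Introduction}

\subsection{Classical boundary layer theory}

We consider a plane flow above a flat wall, with $x\in\T=\R/2\pi\Z$ and $Y>0$:
\begin{equation}\label{NS}
\pa_t\bfu^\nu+\bfu^\nu\cdot\nabla\bfu^\nu+\nabla p^\nu=\nu\Delta\bfu^\nu,\qquad
\operatorname{div}\bfu^\nu=0,\qquad \bfu^\nu|_{Y=0}=0 .
\end{equation}
We set $\eps=\sqrt\nu\in(0,1]$ and $y=Y/\eps$. According to Prandtl, the velocity near the wall is close to $(U,\eps V)(t,x,y)$, where
\begin{equation}\label{P}
\begin{aligned}
&\pa_tU+U\pa_xU+V\pa_yU-\pa_y^2U=\pa_tu_e+u_e\pa_xu_e,\qquad \pa_xU+\pa_yV=0,\\
&U|_{y=0}=V|_{y=0}=0,\qquad \lim_{y\to\infty}U=u_e .
\end{aligned}
\end{equation}
In the classical theory, $u_e$ is the slip velocity $U_E$ of a given Euler flow. The system is then locally well-posed for data that are analytic \cite{SC,LCS} or Gevrey $2$ \cite{DG19} in $x$, and linearly ill-posed in Sobolev spaces around non-monotone shear flows \cite{GD}. For data analytic near the wall, it approximates \eqref{NS} with an error $O(\sqrt\nu)$, see \cite{SC,Mae,WWZ,KNVW}. Its main weakness is that the layer does not act on the outer flow. At separation, this leads to singularities \cite{DM}.

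\subsection{Interactive models}

The Interactive Boundary Layer model restores this action through the \emph{displacement}
\[
m(t,x)=\int_0^\infty(u_e-U)\dd y,
\]
which is $u_e$ times the displacement thickness. Following Lighthill \cite{Lig}, the outer flow is given the normal velocity $\eps\pa_xm$ at the wall. If its response is irrotational, one obtains the interaction law
\begin{equation}\label{law}
u_e=U_E+\eps|D|m ,
\end{equation}
where $|D|$ is the Fourier multiplier $|k|$. The IBL system is \eqref{P}--\eqref{law}, with $u_e$ unknown. We take $U_E=U_E(x)$. The steady version of this system is a standard tool in aerodynamics, see \cite{Vel}.

The unsteady version was analyzed by Dalibard, Dietert, G\'erard-Varet and Marbach \cite{DDGM}, with $U_E=1$. They asked whether it behaves better than the Prandtl system, and found that it is linearly much worse: around monotone shear flows, there are modes with growth rate at least $c\nu^{3/4}k^2$ as $k\to\infty$. Such growth is out of reach of the Cauchy--Kovalevskaya method. A related instability had been observed in \cite{CSW}. Later work turned to the triple deck model, which is well-posed for analytic data \cite{IV} and for concave Gevrey $3/2$ data \cite{GIM}, and linearly ill-posed below analytic regularity in general \cite{DG22}.

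For the unsteady IBL system itself, two basic questions have to our knowledge remained open. Does it have solutions, apart from special ones such as shear flows? If so, are they related to the Navier--Stokes equations? We answer both questions for analytic data.

\section{Existence and non-existence results}

\subsection{The equation for the velocity defect}

We use the unknown $W=U-u_e$, so that
\[
u_e=-W|_{y=0},\qquad m=-\int_0^\infty W\dd y .
\]
Then \eqref{P} becomes
\begin{equation}\label{W}
\pa_tW-\pa_y^2W=F(W):=-(W+u_e)\pa_xW-(W-y\pa_yW)\pa_xu_e+\pa_yW\int_0^y\pa_xW .
\end{equation}
Integration in $y$ gives the von K\'arm\'an identity
\begin{equation}\label{K}
\begin{aligned}
\pa_tm&=\pa_yW|_{y=0}-\int_0^\infty F(W)\dd y\\
&=\pa_yW|_{y=0}+\pa_x\int_0^\infty W^2\dd y-u_e\pa_xm-2m\pa_xu_e .
\end{aligned}
\end{equation}
We write $f=\sum_kf_k\ee^{\ii kx}$ and $\jb{\cdot}=1+|\cdot|$. For $\rho\in(0,1]$ and $\sigma\ge1$, let $X_{\rho,\sigma}$ be the Banach space of real functions with
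\[
\|W\|_{\rho,\sigma}:=\sum_{k\in\Z}\ee^{\rho|k|^{1/\sigma}}
\Big\|\ee^{\rho y^2}\big(\jb k|W_k|+\jb y|\pa_yW_k|\big)\Big\|_{L^\infty(\R_+)}<\infty .
\]
In the analytic case $\sigma=1$ we omit the index $\sigma$.

\begin{definition}
An element of $X_{\rho,\sigma}$ is \emph{admissible} if it satisfies \eqref{law}. A \emph{solution of the IBL system} on $[0,T]$ is a continuous function $W(t,x,y)$, bounded in time with values in some $X_{\rho,\sigma}$, which is admissible for every $t$ and satisfies \eqref{W} in the sense of distributions.
\end{definition}

For such a solution, testing \eqref{W} against cut-off functions shows that each $m_k$ is Lipschitz in time. By \eqref{law}, so is each coefficient of $u_e$. Hence $W_k$ is given by the heat kernel formulas of the Appendix, $\pa_yW_k$ is continuous for $t>0$, and \eqref{K} holds.

\subsection{Statement of the main results}

The displacement of a datum $W^\ini$ is denoted by $m^\ini$.

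\begin{thm}[Existence after an exponentially small correction]\label{T1}
Let $\rho\in(0,1]$ and $M\ge1$. There exist positive constants $\eps_0,T_0,r,c,C$, depending only on $\rho$ and $M$, with the following property. Let $0<\eps\le\eps_0$ and $0<T\le T_0$, and let $W^\ini$ be admissible with
\[
\|W^\ini\|_\rho\le M,\qquad m^\ini\ge1/M .
\]
Then the IBL system has a solution $W$ on $[0,T]$ such that
\[
\sup_{t\le T}\|W(t)\|_r\le C,\qquad
\|W(0)-W^\ini\|_r\le C\exp\Big(-\frac{c}{T\sqrt\nu}\Big).
\]
\end{thm}

\begin{thm}[Uniqueness up to exponentially small terms]\label{T2}
Let $\rho\in(0,1]$ and $M\ge1$. There exist $T_1,c,C>0$ such that, for $0<\eps\le1$ and $T\le T_1$, any two solutions on $[0,T]$ that are bounded by $M$ in $X_\rho$ satisfy
\[
\sup_{t\le T}\|\tilde W(t)-W(t)\|_{\rho/4}\le C\big(\|\tilde W(0)-W(0)\|_\rho+\ee^{-c/\sqrt\nu}\big).
\]
\end{thm}

When $U_E=1$, the velocity predicted by the model is the sum of the outer potential flow and of the boundary layer:
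\[
\bfu[W]=\Big(1+\eps|D|\ee^{-Y|D|}m+W\big(x,\tfrac Y\eps\big),\ \
\eps\pa_x\ee^{-Y|D|}m+\eps\int_{Y/\eps}^\infty\pa_xW\dd y\Big).
\]
This field is divergence-free, and it vanishes on the wall if $W$ is admissible.

\begin{thm}[Validity of the model]\label{T3}
Let $U_E=1$, $\rho\in(0,1]$ and $M\ge1$. There exist $T_2,C>0$ such that the following holds for $0<\eps\le1$ and $T\le T_2$. Let $W$ be a solution on $[0,T]$, bounded by $M$ in $X_\rho$, and let $W^\ini$ be admissible with $\|W^\ini-W(0)\|_\rho\le M\nu$. Let $\bfu^\nu=(u^\nu,v^\nu)$ be the solution of \eqref{NS} with datum $\bfu[W^\ini]$ such that $\bfu^\nu-(1,0)$ has finite energy. Then, uniformly on $[0,T]\times\T\times\R_+$,
\[
\big|\bfu^\nu-\bfu[W]\big|+\big|\eps(\pa_Yu^\nu-\pa_xv^\nu)-\pa_yW(t,x,Y/\eps)\big|\le C\nu .
\]
\end{thm}

For the last result, fix $\rho\in(0,1]$, a constant $m_*>0$, and $U_E$ such that $\sum_k\jb k\ee^{\rho|k|}|U_{E,k}|$ is finite. We introduce the nonempty closed affine space
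\[
\cD=\{W^\ini\in X_\rho:\ W^\ini|_{y=0}=-U_E,\ \ m^\ini=m_*\}.
\]
Its elements are admissible for every $\eps$, and Theorem \ref{T1} applies to each of them.

\begin{thm}[Non-existence without correction]\label{T4}
Fix $\nu\in(0,1]$. For every $W^\ini$ in a dense $G_\delta$ subset of $\cD$, the IBL system has no solution with $W(0)=W^\ini$, on any time interval and in any space $X_{r,\sigma}$ with $r>0$ and $\sigma<2$.
\end{thm}

\subsection{Comments on the main results}

\begin{remark}[Status of the model]
Theorems \ref{T2} and \ref{T3} apply to the solutions given by Theorem \ref{T1}. Thus the Cauchy problem is generically unsolvable on $\cD$, yet each datum determines exact solutions up to an error smaller than any power of $\nu$. No monotonicity or stability of the profile is assumed. In particular, the inviscid instabilities described in \cite{DDGM} may be present.
\end{remark}

\begin{remark}[Comparison with Prandtl]
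By Theorem \ref{T3}, the Navier--Stokes flow outside the layer differs from $(1,0)$ by a term of exact order $\sqrt\nu$ whenever $m$ has variations of order one. The Prandtl approximation misses this term. The second quantity in Theorem \ref{T3} shows that the IBL system also gives the rescaled skin friction up to $O(\nu)$. Higher order matched expansions are classical for analytic data, see \cite{SC,WWZ}. The new point is that the coupled model itself has solutions with this accuracy.
\end{remark}

\begin{remark}[Limitations]
The positive results concern short times and analytic data. They do not reach the triple deck regime, where the interaction is of leading order, and they say nothing about steady separation. Theorem \ref{T4} does not exclude solutions of Gevrey order $2$ or rougher.
\end{remark}

\subsection{Strategy of proof}

\paragraph{The singular terms.}
A fast oscillation of $u_e$ creates a Stokes layer with wall shear $\pa_t^{1/2}u_e$. By \eqref{law}, the leading part of \eqref{K} at high frequency is therefore
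\begin{equation}\label{lead}
\pa_tm+2\eps m\,\pa_x|D|m-\eps|D|\pa_t^{1/2}m .
\end{equation}
The second term is dispersive. The third is smaller by a factor $\sqrt\eps$, but it causes the growth found in \cite{DDGM}. A splitting into a Prandtl equation and a dispersive equation was also used by Iyer and Vicol \cite{IV}. Their proof relies on a skew-symmetry which fails here.

\paragraph{Complex initial times.}
For $k>0$, the dispersive term becomes dissipative when time runs downwards in the complex plane, and it then controls the third term. We work with functions holomorphic in a triangle with vertices $0$ and $T(1\pm\ii)$. Low frequencies are integrated from $0$, and high frequencies from one of the other vertices. The initial values of the high frequencies can then no longer be prescribed, but they are exponentially small.

Selecting solutions by integrating unstable modes backwards is the Lyapunov--Perron principle; see \cite{DR} for vortex sheets and \cite{Spo} for the Lorentz--Dirac equation. Here the equation is quasilinear, and no spectral gap separates the two groups of frequencies. We therefore let the initial time move along an edge of the triangle as $|k|$ increases, and we use a weight whose slope jumps at that time.

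\paragraph{The other results.}
For Theorem \ref{T3} we use Ukai's unknown for the Stokes problem \cite{Ukai}, in terms of which \eqref{NS} has the same form as \eqref{W}. For Theorem \ref{T4} we combine Baire's theorem with a Carleman weight, in the spirit of \cite{AN}, on a time interval so short that the coefficient in \eqref{lead} is almost constant.

\section{Weighted estimates}

Let $T\le1/200$. The time $t$ ranges either over $[0,T]$ or over the triangle
\[
\Delta_T=\{t\in\C:\ |\Im t|<\Re t<T\}.
\]
In the second case, all functions are holomorphic in $t$ and continuous in $(t,y)$, and time integrals are taken along segments.

We use a Gaussian exponent $\mu(\tau)=2r-\beta\tau$, where $0<r\le1/2$, $\beta\ge20$ and $\beta T\le r$. We also use weights $\varphi_k(\tau)$ such that
\begin{equation}\label{decr}
\tau\mapsto\varphi_k(\tau)+\Lambda_k\tau\ \text{ is nonincreasing, for some }\Lambda_k\ge\beta .
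\end{equation}
For a Fourier coefficient of index $k$, we set
\[
[f_k]=\sup_{t,y}\ \ee^{\varphi_k(\Re t)+\mu(\Re t)y^2}|f_k(t,y)| .
\]
The Gaussian factor is omitted for functions of $(t,x)$ only. For initial data, the weight is evaluated at $t=0$. Our norms are
\begin{gather*}
\|f\|=\sum_k[f_k],\qquad \|W\|_*=\|\jb DW\|+\|\jb y\pa_yW\|,\\
\|W\|_\flat=\sum_k\jb k\Big[\int_0^\infty|W_k|\dd y\Big]+\big\|\pa_yW|_{y=0}\big\|\le C_r\|W\|_* .
\end{gather*}

We denote by $\cG f+\cH(w^\ini,h)$ the bounded solution of
\[
\pa_tw-\pa_y^2w=f,\qquad w|_{t=0}=w^\ini,\qquad w|_{y=0}=h,
\]
where $\cG f$ has zero data and $\cH$ has zero source. The data are Lipschitz and satisfy $h(0)=w^\ini(0)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{heat}
Let $w=\cH(w^\ini,h)$. With an absolute constant $C$, for each $k$,
\begin{gather}
\Lambda_k[\cG f_k]+\Lambda_k^{1/2}[\pa_y\cG f_k]+\beta^{1/2}[\jb y\pa_y\cG f_k]\le C[f_k],\label{h1}\\
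[w_k]\le C\big([w_k^\ini]+[h_k]\big),\qquad
[\jb y\pa_yw_k]\le C\big([\jb y\pa_yw^\ini_k]+[h_k]^{1/2}[h_k']^{1/2}\big),\label{h2}\\
\Big[\int_0^\infty|w_k|\dd y\Big]\le C\Big(\ee^{\varphi_k(0)}\int_0^\infty|w_k^\ini|\dd y+\Lambda_k^{-1/2}[h_k]\Big).\label{h3}
\end{gather}
These bounds remain true, when $h=0$, if $\pa_y^2$ is replaced by $\pa_y^2-\eps^2k^2$.
\end{lemma}

Assume in addition that
\begin{equation}\label{sub}
\varphi_{k+l}\le\varphi_k+\varphi_l+1 .
\end{equation}
Then $\|fg\|\le\ee\|f\|\|g\|$, and the Gaussian weight is needed on one factor only. Since $\|\jb Du_e\|\le\|W\|_*$, inspection of \eqref{W} gives
\begin{equation}\label{Flip}
\|F(\tilde W)-F(W)\|\le C_r\big(\|W\|_*+\|\tilde W\|_*\big)\|\tilde W-W\|_* .
\end{equation}
If instead $\varphi_k$ does not depend on $k$, the product estimate holds with one factor measured using $\varphi_k=0$. In that case, \eqref{Flip} holds with $\|W\|_*$ and $\|\tilde W\|_*$ measured in this way.

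\section{Construction of exact solutions}

We prove Theorem \ref{T1}. In this section, constants depend only on $\rho$ and $M$.

\subsection{Choice of the weight}

The function $m^\ini$ and its derivative are holomorphic and bounded for $|\Im x|<\rho$. We can thus fix $r\le\rho/8$ and $b,B>0$ such that
\begin{equation}\label{sector}
b\le\Re m^\ini\le B,\qquad|\Im m^\ini|\le b/4\qquad\text{for }|\Im x|\le4r .
\end{equation}
We set
\[
\beta=T^{-1/2},\qquad \kappa=\frac{r}{12(4B+3b)},\qquad K=\frac{\kappa}{\eps T}.
\]
For $T_0$ small, we have $\beta\ge20$, $\beta T\le r$ and $4\beta\le b\eps K$. The initial time of the mode $k$ is
\[
t_k=\theta_k(1+\ii\sgn k),\qquad\theta_k=T\min\big(1,(|k|/K-1)_+\big).
\]
It equals $0$ for $|k|\le K$, and it is one of the other vertices for $|k|\ge2K$. The weight is
\[
\varphi_k(\tau)=2r|k|-\beta\jb k\tau+r\min(|k|,K)\Big(1-\frac{(\tau-\theta_k)_+}{3T}\Big).
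\]
It satisfies \eqref{decr} with $\Lambda_k=\beta\jb k$, as well as $r|k|-1\le\varphi_k\le3r|k|$.

\begin{lemma}\label{weight}
Property \eqref{sub} holds, and $\varphi_{k+j}\le\varphi_k+3r|j|$.
\end{lemma}

\begin{proof}
Fix $\tau$ and write $\varphi_k+\beta\tau=\psi(|k|)$, where $\psi(\xi)$ is defined by the same formula for real $\xi\ge0$. The function $\psi$ is nondecreasing, and $0\le\psi(\xi)\le3r\xi$. The ratio $\psi(\xi)/\xi$ is nonincreasing. This is clear outside $[K,2K]$. On this interval, the last factor $q(\xi)$ in the definition of the weight satisfies $q\ge2/3$ and $q'\le1/(3K)$, so that $\xi q'\le q$. Hence $\psi$ is subadditive, and both claims follow.
\end{proof}

\subsection{Inversion of the dispersive part}

For a function $R(t,x)$ on $\Delta_T\times\T$, we define
\begin{equation}\label{defn}
n(t,x)=\sum_k\ee^{\ii kx}\int_{t_k}^ta_k(t-s,x)R_k(s)\dd s,\qquad
a_k(z,x)=\exp\big(-2\ii\eps k|k|m^\ini(x)z\big).
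\end{equation}

\begin{lemma}\label{param}
One has $\pa_tn+2\eps m^\ini\pa_x|D|n=R+\cE R$, where $\cE$ is linear, and
\begin{gather}
\|\pa_tn\|+\eps\|\jb D^2n\|\le C\|R\|,\qquad
\|\cE R\|+\eps\|\jb Dn\|\le C\sqrt{\eps T}\,\|R\|,\label{p1}\\
\|\jb Dn(0)\|\le CT\|R\|,\qquad
\sum_l\ee^{r|l|}\Big(\eps\jb l^2+\frac{\jb l}T\Big)|n_l(0)|\le C\ee^{-rK}\|R\| .\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Bound on the kernel.}
Let $t\in\Delta_T$, $s\in[t_k,t]$, $z=t-s$ and $|\Im x|\le4r$. We claim that
\begin{equation}\label{kernel}
\varphi_k(\Re t)-\varphi_k(\Re s)+\log|a_k(z,x)|\le-\tfrac b2\,\eps k^2|z| .
\end{equation}
The case $k=0$ is clear, and by symmetry we may take $k>0$. Then $\log|a_k|=2\eps k^2\Im(m^\ini z)$. Since $t_k$ lies on the upper edge of the triangle, $\Im z\le\Re z$.

Suppose that $\Re z<0$. Then $\Re t<\Re s\le\theta_k$, so $k>K$. Also $\Im z\le-|\Re z|$. By \eqref{sector},
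\[
\log|a_k|\le-\tfrac32b\eps k^2|\Im z| .
\]
The difference of the weights is $\beta\jb k|\Re z|\le\frac12b\eps k^2|\Im z|$, because $4\beta\le b\eps K$. Since $|z|\le2|\Im z|$, we obtain \eqref{kernel}.

Suppose that $\Re z\ge0$. Then $\Im z\le2\Re z-|\Im z|$, so
\[
\log|a_k|\le\eps k^2\big((4B+2b)\Re z-2b|\Im z|\big).
\]
This is enough if $\Re z=0$. Otherwise $\theta_k\le\Re s<T$, so $k<2K$ and $k^2\le4K\min(k,K)$. The difference of the weights is then at most
\[
-\frac r{3T}\min(k,K)\Re z\le-\frac r{12\kappa}\eps k^2\Re z=-(4B+3b)\eps k^2\Re z ,
\]
and \eqref{kernel} follows.

\medskip\noindent
\textbf{Summation.}
Let $n_{k,j}(t)$ be the $j$-th Fourier coefficient in $x$ of the $k$-th integral in \eqref{defn}, so that $n=\sum_{k,j}n_{k,j}\ee^{\ii(k+j)x}$. We shift the $x$-contour to $|\Im x|=4r$ and integrate \eqref{kernel} along $[t_k,t]$. This gives
\begin{equation}\label{nkj}
\ee^{\varphi_k(\Re t)}|n_{k,j}(t)|\le C\ee^{-4r|j|}\ell_k[R_k],\qquad\ell_k=\min\Big(T,\frac1{\eps k^2}\Big).
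\end{equation}
By Lemma \ref{weight}, we can replace $\varphi_k$ by $\varphi_{k+j}$ and keep a factor $\ee^{-r|j|}$, which absorbs any power of $j$. Moreover,
\begin{align*}
\pa_tn&=R-2\ii\eps m^\ini\sum_{k,j}k|k|\,n_{k,j}\ee^{\ii(k+j)x},\\
\cE R&=2\ii\eps m^\ini\sum_{k,j}\big((k+j)|k+j|-k|k|\big)n_{k,j}\ee^{\ii(k+j)x}.
\end{align*}
The factor in parentheses is $O(\jb k\jb j^2)$. Thus \eqref{p1} follows from $\eps\jb k^2\ell_k\le4$ and $\eps\jb k\ell_k\le2\sqrt{\eps T}$.

In particular, $n$ is Lipschitz up to the boundary of the triangle. Only the terms with $|k|>K$ contribute to $n(0)$. For these, $\jb k\ell_k\le2T/\kappa$ and $\varphi_k(0)\ge r|k|+rK$. Hence \eqref{nkj} gives \eqref{p2}.
\end{proof}

\subsection{Proof of the existence theorem}

\textbf{The unknowns.}
We look for two source terms $R(t,x)$ and $f(t,x,y)$ on $\Delta_T$, with finite norms and real for real $t$. All the operations below preserve reality, because $t_{-k}=\overline{t_k}$. Given $(R,f)$, we define $n$ by \eqref{defn}. With $u_e^\ini=-W^\ini|_{y=0}$, we set
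\[
u_e=u_e^\ini+\eps|D|n,\qquad Z=-\eps|D|n(0)\,\chi_0(y)-n(0)\,\chi_1(y),
\]
where $\chi_0=\pa_y(y\ee^{-y^2/T})$ and $\chi_1=2y\ee^{-y^2}$. Thus
\begin{equation}\label{Z}
Z|_{y=0}=-\eps|D|n(0),\qquad\int_0^\infty Z\dd y=-n(0).
\end{equation}
We then define $W=W^0+W^R+W^f$ by
\[
W^0=\cH(W^\ini,-u_e^\ini),\qquad W^R=\cH(Z,-\eps|D|n),\qquad W^f=\cG f,
\]
and we set $m=-\int_0^\infty W\dd y$. By construction, $W|_{y=0}=-u_e$.

\medskip\noindent
\textbf{Linear estimates.}
Let $\eta=\eps^{1/2}+T^{1/4}$. We claim that
\begin{equation}\label{lin}
\begin{gathered}
\|W^0\|_*\le C,\qquad\|W^f\|_*\le C\eta\|f\|,\qquad\|W^R\|_*\le C\|R\|,\\
\|W^R\|_\flat+\|u_e-u_e^\ini\|\le C\eta\|R\| .
\end{gathered}
\end{equation}
The first two bounds follow from Lemma \ref{heat} and $\beta^{-1/2}=T^{1/4}$. For the others, let $h=\eps|D|n$. By \eqref{p1}, we have $\|\jb Dh\|\le C\|R\|$ and $\|h\|\le C\sqrt{\eps T}\|R\|$. Moreover,
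\[
\sum_k[h_k]^{1/2}[h_k']^{1/2}\le\sqrt\eps\sum_k\big(\eps k^2[n_k]+[n_k']\big)\le C\sqrt\eps\,\|R\| .
\]
In our Gaussian norms, $\chi_0=O(1)$ and $\jb y\chi_0'=O(T^{-1/2})$, while $\int|\chi_0|=O(T^{1/2})$. Together with \eqref{p2}, this gives
\[
\|\jb DZ\|\le C\|R\|,\qquad
\|\jb y\pa_yZ\|+\sum_k\jb k\ee^{\varphi_k(0)}\int_0^\infty|Z_k|\dd y\le C\eta\|R\| .
\]
Now \eqref{h2} and \eqref{h3} complete the proof of \eqref{lin}. Since $\pa_t\int W^0\dd y=-\pa_yW^0|_{y=0}$, we also have
\begin{equation}\label{mclose}
\|m-m^\ini\|\le C\eta(1+\|R\|+\|f\|).
\end{equation}

\medskip\noindent
\textbf{The fixed point.}
We consider the map $(R,f)\mapsto(\cR,F(W))$, where
\begin{multline*}
\cR=-\cE R+\pa_yW|_{y=0}+2\int_0^\infty W\pa_xW\dd y-u_e\pa_xm\\
-2(m-m^\ini)\pa_xu_e-2m^\ini\pa_xu_e^\ini .
\end{multline*}
At $(R,f)=(0,0)$ we have $\|\cR\|\le A_1-1$ for some constant $A_1$. If $\|R\|\le A_1$ and $\eta\|f\|\le1$, then \eqref{lin} and \eqref{Flip} give $\|F(W)\|\le A_2$ for some constant $A_2$. We work on the set $\{\|R\|\le A_1,\ \|f\|\le A_2\}$, with $\eta A_2\le1$.

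Let $\delta$ denote the difference between two points of this set. Each term of $\delta\cR$ contains a small factor. Indeed, the product estimate gives
\[
\|\delta\cR\|\le\|\cE\delta R\|+C\|\delta W\|_\flat+C\|\delta u_e\|+C\|m-m^\ini\|\,\|\pa_x\delta u_e\| .
\]
For the integral term, we have put $\delta W$ in $L^1_y$ and the other factor in $L^\infty_y$. By \eqref{p1}, \eqref{lin}, \eqref{mclose} and \eqref{Flip},
\[
\|\delta\cR\|\le C\eta\big(\|\delta R\|+\|\delta f\|\big),\qquad
\|\delta F(W)\|\le C\big(\|\delta R\|+\eta\|\delta f\|\big).
\]
If $\eps_0$ and $T_0$ are small, the set is therefore invariant, and the map is a contraction for the norm $\|R\|+\sqrt\eta\,\|f\|$.

\medskip\noindent
\textbf{Conclusion.}
At the fixed point, $W$ solves \eqref{W}, so \eqref{K} holds. By Lemma \ref{param}, the equation $R=\cR$ says that $\pa_tn$ equals the right-hand side of \eqref{K}. Hence $\pa_tn=\pa_tm$. By \eqref{Z}, $m(0)=m^\ini+n(0)$. It follows that $m=m^\ini+n$, and
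\[
u_e=U_E+\eps|D|m^\ini+\eps|D|n=U_E+\eps|D|m .
\]
Thus $W$ solves the IBL system for real times, including $t=0$ and $t=T$ by the heat kernel formulas. It is bounded in $X_r$ by \eqref{lin}. Finally $W(0)-W^\ini=Z$, and \eqref{p2} gives
\[
\|Z\|_r\le C\ee^{-rK}=C\ee^{-r\kappa/(\eps T)} .
\]
This proves Theorem \ref{T1}.\qed

\section{Stability and comparison with Navier--Stokes}

In this section, time is real. We take
\[
r=\rho/4,\qquad\varphi_k=2r|k|-\beta\jb kt,\qquad T\le\min(r/\beta,1/200),
\]
where $\beta$ is a large constant. Then \eqref{sub} holds, and \eqref{decr} holds with $\Lambda_k=\beta\jb k$. A solution bounded by $M$ in $X_\rho$ satisfies $\|W\|_*\le C$, with $C$ independent of $\beta$ and $\eps$. This remains true after applying any fixed powers of $\jb D$ and $\jb y$.

\subsection{Proof of Theorem \ref{T2}}

Let $w=\tilde W-W$, $n=\tilde m-m$ and $f=F(\tilde W)-F(W)$. Then
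\[
w=\cG f+\cH(w(0),-h),\qquad h=\eps|D|n .
\]
By \eqref{Flip} and the first line of \eqref{K}, $\|f\|+\|\pa_tn\|\le C\|w\|_*$.

By the a priori bound, the modes $|k|>1/\eps$ contribute at most $C\ee^{-\rho/(2\eps)}$ to $\|w\|_*$. For the other modes, $\eps|k|\le1$. Integration in time gives
\[
\jb k[n_k]\le\jb k[n_k(0)]+\beta^{-1}[n_k'],
\]
and hence
\[
\jb k[h_k]+[h_k]^{1/2}[h_k']^{1/2}\le C\beta^{1/2}\jb k[n_k(0)]+C\beta^{-1/2}[n_k'] .
\]
Lemma \ref{heat} now yields
\[
\|w\|_*\le C\beta^{1/2}\|w(0)\|_\rho+C\ee^{-\rho/(2\eps)}+C\beta^{-1/2}\|w\|_* .
\]
For large $\beta$, the last term is absorbed.\qed

\subsection{A Prandtl-like form of the Navier--Stokes equations}

We write $\alpha=\eps|D|$ and
\[
If=\int_y^\infty f(z)\dd z,\qquad I_\eps f=\int_y^\infty\ee^{-(z-y)\alpha}f(z)\dd z .
\]
To a function $\Theta$ with $\Theta|_{y=0}=-1$, we associate $\Psi$, $U$, $V$ and $\Omega$ by
\begin{gather*}
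(\pa_y+\alpha)\Psi=1+\Theta,\qquad\Psi|_{y=0}=0,\qquad(U,V)=(\pa_y\Psi,-\pa_x\Psi),\\
\Omega=(\pa_y^2-\alpha^2)\Psi=(\pa_y-\alpha)\Theta .
\end{gather*}
Then $U=V=0$ on the wall. For $k\ne0$ we have $\Psi_k=\int_0^y\ee^{-\eps|k|(y-z)}\Theta_k\dd z$, so that
\begin{equation}\label{UV}
|(U-1)_k|+\eps|V_k|\le3\sup_y|\Theta_k|,\qquad|V_k|\le|k|\int_0^\infty|\Theta_k|\dd y .
\end{equation}
These bounds also hold for $k=0$. Consider the equation
\begin{equation}\label{Theta}
(\pa_t-\pa_y^2+\alpha^2)\Theta=\cN(\Theta):=-V\Omega+I_\eps\big(\pa_x(U\Omega)+\alpha(V\Omega)\big).
\end{equation}
Since $(\pa_y-\alpha)I_\eps=-1$, applying $\pa_y-\alpha$ gives the rescaled vorticity equation
\[
(\pa_t-\pa_y^2-\eps^2\pa_x^2)\Omega+\pa_x(U\Omega)+\pa_y(V\Omega)=0 .
\]
The $x$-average of \eqref{Theta} is the averaged horizontal momentum equation, because $V\Omega$ and $\pa_y(UV)$ have the same average. Therefore, if $\Theta$ solves \eqref{Theta} and $\|\Theta\|_*<\infty$, the field $(U,\eps V)(t,x,Y/\eps)$ solves \eqref{NS} with a periodic pressure. It differs from $(1,0)$ by an element of $L^\infty_tH^1$, so it is the unique finite energy solution.

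\begin{lemma}\label{Nlip}
Uniformly in $\eps\le1$,
\[
\|\cN(\tilde\Theta)-\cN(\Theta)\|\le C\big(1+\|\Theta\|_*+\|\tilde\Theta\|_*\big)\|\tilde\Theta-\Theta\|_* .
\]
\end{lemma}

\begin{proof}
From $\pa_yU=\pa_y\Theta-\alpha U$ we get
\[
U\Omega=\pa_yQ+\eps\big(\Theta|D|U-U|D|\Theta\big),\qquad Q=U\Theta-\tfrac12\Theta^2 .
\]
Let $\mathcal A=\alpha I_\eps$. It satisfies $|(\mathcal Af)_k(y)|\le\sup_{z\ge y}|f_k(z)|$, and hence $\|\mathcal Af\|\le\|f\|$. Since $I_\eps\pa_y=\mathcal A-1$ and $\eps\pa_xI_\eps=\ii\sgn(D)\mathcal A$, we have
\[
\cN(\Theta)=(\mathcal A-1)(V\Omega+\pa_xQ)+\ii\sgn(D)\mathcal A\big(\Theta|D|U-U|D|\Theta\big).
\]
Each product contains one of the factors $\Theta$, $\pa_x\Theta$, $|D|\Theta$, $\pa_y\Theta$, which carries the Gaussian weight. The other factor is controlled by $1+\|\Theta\|_*$, thanks to \eqref{UV}. The product estimate concludes the proof.
\end{proof}

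\subsection{Proof of Theorem \ref{T3}}

\textbf{Consistency.}
The rescaled stream function of $\bfu[W]$ is $\Psi^a=y-\ee^{-y\alpha}m-IW$. It is associated with
\[
\Theta^a=W-\alpha IW .
\]
The law \eqref{law} is exactly the condition $\Theta^a|_{y=0}=-1$. The stream function of the solution of \eqref{P} is $\Psi^b=y+y\alpha m-m-IW$. Thus
\[
\Psi^a-\Psi^b=-(\ee^{-y\alpha}-1+y\alpha)m,\qquad\Omega^a-\pa_yW=\alpha^2IW .
\]
The first difference and its first derivatives are $O(\eps^2\jb y^2)$, with a loss of at most three $x$-derivatives.

Let $(J_1,J_2)=(\pa_y\Psi^b,-\pa_x\Psi^b)\,\pa_yW$. Fixed powers of $\jb D$ and $\jb y$ are harmless, so, in the norm $\|\jb D\cdot\|$,
\[
(U^a\Omega^a,V^a\Omega^a)=(J_1,J_2)+O(\eps^2).
\]
Taylor's formula gives
\[
|(I_\eps f-If+\alpha I^2f)_k|\le\eps^2k^2I^3|f_k|,\qquad|(\alpha I_\eps f-\alpha If)_k|\le\eps^2k^2I^2|f_k| .
\]
Moreover, \eqref{P} shows that $F(W)=-J_2+I\pa_xJ_1$. Consequently, in the norm $\|\cdot\|$,
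\begin{align*}
\cN(\Theta^a)&=-J_2+(I-\alpha I^2)\pa_xJ_1+\alpha IJ_2+O(\eps^2)\\
&=(1-\alpha I)F(W)+O(\eps^2).
\end{align*}
Since $I$ commutes with $\pa_y^2$, we conclude that
\[
(\pa_t-\pa_y^2+\alpha^2)\Theta^a=\cN(\Theta^a)+S,\qquad\|S\|\le C\eps^2,\qquad\|\Theta^a\|_*\le C .
\]

\medskip\noindent
\textbf{Stability.}
We look for $\Theta=\Theta^a+\vartheta$, where $\vartheta|_{y=0}=0$ and
\begin{gather*}
(\pa_t-\pa_y^2+\alpha^2)\vartheta=\cN(\Theta^a+\vartheta)-\cN(\Theta^a)-S,\\
\vartheta(0)=(1-\alpha I)(W^\ini-W(0)).
\end{gather*}
The datum vanishes at $y=0$ by admissibility, and $\|\vartheta(0)\|_*\le C\eps^2$. By Lemma \ref{heat}, the associated Duhamel map sends $0$ to an element of norm at most $C_1\eps^2$, with $C_1$ independent of $\beta$. By Lemmas \ref{heat} and \ref{Nlip}, its Lipschitz constant on the ball $\|\vartheta\|_*\le2C_1\eps^2$ is at most $C\beta^{-1/2}$. For large $\beta$, it has a fixed point in this ball. The theorem follows from \eqref{UV} and from $\Omega-\pa_yW=(\pa_y-\alpha)\vartheta+\alpha^2IW$.\qed

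\section{Non-existence for generic analytic data}

We prove Theorem \ref{T4}. In this section, $\eps$ is fixed and time is real.

\subsection{The unstable root}

The Laplace symbol of \eqref{lead}, at frequency $1$ and with coefficient $m_*$, is
\[
P(\lambda)=\lambda-\eps\sqrt\lambda+2\ii\eps m_*=(\sqrt\lambda-z_+)(\sqrt\lambda-z_-),\qquad
z_\pm=\frac\eps2\pm\Big(\frac{\eps^2}4-2\ii\eps m_*\Big)^{1/2}.
\]
The equation $P=0$ is the dispersion relation of \cite[Section 5]{DDGM}. We have $\Re z_+>0>\Re z_-$. Hence $P$ has exactly one zero in $\C\setminus(-\infty,0]$, namely $\lambda_*=z_+^2$, and it does not vanish on either side of the cut. This zero is simple, and
\[
a:=\Re\lambda_*=\eps\Re z_+>0 .
\]
The jump of $1/P$ across the cut at $-\xi$ is $O(\xi^{1/2}(1+\xi)^{-2})$. By deformation of the contour, the inverse Laplace transform of $1/P$ is
\begin{equation}\label{E}
E(t)=c_*\ee^{\lambda_*t}+E_0(t),\qquad c_*\ne0,\qquad|E_0(t)|\le C(1+t)^{-3/2}.
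\end{equation}
We fix a real function $\chi\in C_c^\infty(0,\infty)$ with
\[
\int_0^\infty\chi\dd y=0,\qquad c_\chi:=\int_0^\infty\chi(y)\ee^{-z_+y}\dd y\ne0 .
\]

\subsection{Reduction to a pair of solutions}

For $N\ge2$, let $\sigma=2-1/N$. Let $\cD_N\subset\cD$ be the set of data that have a solution on $[0,1/N]$ bounded by $N$ in $X_{1/N,\sigma}$. Every datum with a solution as in Theorem \ref{T4} belongs to some $\cD_N$.

Each $\cD_N$ is closed. Indeed, the corresponding solutions are uniformly Lipschitz in $(x,y)$, and \eqref{W} then makes them equicontinuous in $t$. Along a subsequence, $W$ and $\pa_xW$ converge uniformly, with uniform Gaussian decay, and $\pa_yW$ converges weakly-$*$. This is enough to pass to the limit in \eqref{W} and \eqref{law}, and the norm is lower semicontinuous.

By Baire's theorem, it remains to show that $\cD_N$ has empty interior. Suppose that $W^\ini$ is an interior point. For a large integer $k$, set
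\[
Z=\cos(kx)\chi(ky),\qquad\delta=\ee^{-2\rho k}.
\]
Then $W^\ini+\delta Z\in\cD$ and $\|\delta Z\|_\rho\to0$. So $W^\ini$ and $W^\ini+\delta Z$ have solutions $W$ and $\tilde W$ with the above bounds. We derive a contradiction as $k\to\infty$. Constants are independent of $k$, and the Fourier index is now $j$.

We set
\[
w=\frac{\tilde W-W}\delta,\qquad n=\frac{\tilde m-m}\delta,\qquad h=\eps|D|n,\qquad f=\frac{F(\tilde W)-F(W)}\delta .
\]
Since $n(0)=0$, we have $w=w^Z+w^h+w^f$ with
\[
w^Z=\cH(Z,0),\qquad w^h=\cH(0,-h),\qquad w^f=\cG f .
\]
By formula \eqref{dyH} of the Appendix,
\[
\pa_yw^h|_{y=0}=\pa_t^{1/2}h:=\int_0^t\frac{h'(s)}{\sqrt{\pi(t-s)}}\dd s .
\]
Subtracting the two identities \eqref{K}, we get
\begin{equation}\label{neq}
\pa_tn+2\eps m_*\pa_x|D|n-\eps|D|\pa_t^{1/2}n=g:=q+G,\qquad q=\pa_yw^Z|_{y=0}.
\end{equation}
Here $G=\pa_xG^1+G^2$, with
\begin{align*}
G^1&=\int_0^\infty(W+\tilde W)w^f\dd y,\\
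G^2&=\pa_yw^f|_{y=0}+\pa_x\int_0^\infty(W+\tilde W)(w^Z+w^h)\dd y\\
&\qquad-\tilde u_e\pa_xn-h\pa_xm-2n\pa_xu_e-2(\tilde m-m_*)\pa_xh .
\end{align*}
Only the modes $\pm k$ of $q$ are nonzero, and $|q_k|\le Ck$ for all $t>0$.

\subsection{Estimates with a Carleman weight}

We work on $[0,T]$, with
\begin{gather*}
T=k^{-3/4},\qquad r=\frac1{2N},\qquad\beta=k^{1/2},\\
\varphi_j(t)=-\Gamma(t):=-\int_0^t\gamma,\qquad\gamma(t)=\frac{ak^2}2\Big(1-\frac t{2T}\Big).
\end{gather*}
Thus \eqref{decr} holds with $\Lambda_j=ak^2/4$, and $\Gamma(T)\ge ak^{5/4}/4$. With the weight $\varphi_j=0$, the functions $W$, $\tilde W$ and their $x$-derivatives are bounded in $\|\cdot\|_*$. With the same weight, \eqref{K} gives $\|\tilde m-m_*\|\le CT$. We introduce the finite quantity
\[
X=\sum_j(k^2+j^2)[n_j].
\]

\begin{lemma}\label{Gest}
As $k\to\infty$,
\[
\sum_{|j|\le k}[G_j]\le Ck^{-3/4}(k+X),\qquad\sum_{|j|>k}[G_j]=o(k+X).
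\]
\end{lemma}

\begin{proof}
Let $J=k^{(2+\sigma)/2}$. Since $\sigma<2$, we have $J=o(k^2)$ and $J^{1/\sigma}/k\to\infty$. By the a priori Gevrey bounds and the subadditivity of $|j|^{1/\sigma}$,
\[
[f_j]+[w^f_j]+[G^1_j]\le C\delta^{-1}\ee^{-|j|^{1/\sigma}/N}.
\]
So, for large $k$, the modes $|j|>J$ contribute at most $1$ to $\|\jb Dw^f\|$ and to $\|\pa_xG^1\|$. Lemma \ref{heat} and the Cauchy--Schwarz inequality give
\begin{gather*}
\|w^Z\|_*\le Ck,\qquad\|w^h\|_*\le C\big(X+X^{1/2}\|\pa_tn\|^{1/2}\big),\\
\|w^f\|_*\le C\big(Jk^{-2}+\beta^{-1/2}\big)\|f\|+1 .
\end{gather*}
By \eqref{Flip} and \eqref{K}, $\|f\|+\|\pa_tn\|\le C\|w\|_*$. After absorption, we obtain $\|f\|\le C(k+X)$. Then \eqref{h1} gives
\[
\|G^1\|\le Ck^{-2}(k+X),\qquad\big\|\pa_yw^f|_{y=0}\big\|\le Ck^{-1}(k+X).
\]
By \eqref{h3}, the second term of $G^2$ has norm at most $C(1+X/k)$. The next three have norm at most $C\|\jb Dn\|\le CX/k$. The last one has norm at most $CTX$. Hence $\|G^2\|\le Ck^{-3/4}(k+X)$. Finally, the derivative on $G^1$ costs a factor $k$ for $|j|\le k$, and a factor $J=o(k^2)$ for $k<|j|\le J$.
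\end{proof}

For $j>0$, the Laplace transform of the Volterra equation \eqref{neq} gives
\[
n_j(t)=\int_0^tE\big(j^2(t-s)\big)g_j(s)\dd s .
\]
The unstable part of $n_j$ is
\begin{equation}\label{pj}
p_j(t)=c_*\int_0^t\ee^{\lambda_*j^2(t-s)}g_j(s)\dd s .
\end{equation}
By \eqref{E}, $|p_j(T)|\le|n_j(T)|+Cj^{-2}\sup_t|g_j|$. The a priori bounds on $W$ and $\tilde W$ therefore give the crude estimate
\begin{equation}\label{crude}
\sum_{j>0}(k^2+j^2)|p_j(T)|\le k^C\delta^{-1}=o\big(\ee^{\Gamma(T)}\big).
\end{equation}

\begin{lemma}\label{Xest}
For large $k$, we have $X\le Ck$ and $[G_k]\le Ck^{1/4}$.
\end{lemma}

\begin{proof}
By reality, it is enough to consider $j\ge0$. Since $n_0'=g_0$, we have $k^2[n_0]\le C[g_0]$. For $j>0$, estimate \eqref{E} and the bound $\gamma\ge ak^2/4$ give
\[
(k^2+j^2)[n_j-p_j]\le C[g_j].
\]
The function $v=\ee^{-\Gamma}p_j$ satisfies
\[
v'=(\lambda_*j^2-\gamma)v+c_*\ee^{-\Gamma}g_j,\qquad v(0)=0 .
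\]
The real part $d(t)=aj^2-\gamma(t)$ of the coefficient is affine, with slope $d'=ak^{11/4}/4$. At a time where $d(t)\le0$, we integrate from $0$. At a time where $d(t)\ge0$, we integrate from $T$. In both cases the propagator from $s$ to $t$ is bounded by $\ee^{-d'(t-s)^2/2}$. Hence
\[
[p_j]\le Ck^{-11/8}[g_j]+\ee^{-\Gamma(T)}|p_j(T)| .
\]
For $j\ge k$ we have $d\ge aj^2/2$, so $k^{-11/8}$ can be replaced by $j^{-2}$. We sum over $j$ and use \eqref{crude} and Lemma \ref{Gest}:
\begin{align*}
X&\le1+Ck^{5/8}\sum_{|j|<k}[G_j]+C\sum_{|j|\ge k}\big([q_j]+[G_j]\big)\\
&\le Ck+o(k+X).
\end{align*}
Thus $X\le Ck$, and Lemma \ref{Gest} gives the bound on $[G_k]$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

We take $j=k$ and $t=T$ in \eqref{pj}:
\begin{equation}\label{last}
\ee^{-\lambda_*k^2T}p_k(T)=c_*\int_0^T\ee^{-\lambda_*k^2t}(q_k+G_k)\dd t .
\end{equation}
Since $k^2T=k^{5/4}$, estimate \eqref{crude} shows that the left-hand side is smaller than any power of $1/k$. By Lemma \ref{Xest}, $|G_k(t)|\le Ck^{1/4}\ee^{ak^2t/2}$, so the contribution of $G_k$ is $O(k^{-7/4})$. On the other hand, the Laplace transform of the heat equation for $w^Z$ gives
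\[
\int_0^\infty\ee^{-\lambda_*k^2t}q_k\dd t=\frac12\int_0^\infty\ee^{-z_+ky}\chi(ky)\dd y=\frac{c_\chi}{2k}.
\]
The part $t>T$ of this integral is exponentially small. Thus \eqref{last} implies $c_\chi/k=O(k^{-7/4})$, which is false for large $k$. Each $\cD_N$ therefore has empty interior, and Theorem \ref{T4} follows.\qed

\appendix
\section{Appendix: Proof of Lemma \ref{heat}}

We omit the index $k$. Let $H(t,y)=(4\pi t)^{-1/2}\ee^{-y^2/(4t)}$. The Dirichlet and Neumann semigroups $S_D$ and $S_N$ on $\R_+$ have kernels $H(t,y-z)\mp H(t,y+z)$. We have
\[
\cG f=\int_0^tS_D(t-s)f(s)\dd s,\qquad w=S_D(t)w^\ini-2\int_0^t\pa_yH(t-s,y)h(s)\dd s .
\]
The compatibility condition $h(0)=w^\ini(0)$ gives
\begin{equation}\label{dyH}
\pa_yw=S_N(t)\pa_yw^\ini-2\int_0^tH(t-s,y)h'(s)\dd s .
\end{equation}
In the complex case, the substitution $s=\theta t$ with $\theta\in(0,1)$ shows that these expressions are holomorphic in $t$.

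\paragraph{Kernel bounds.}
If $|\Im t|\le\xi:=\Re t\le1/200$, then $\Re(1/t)\ge1/(2\xi)$. Hence
\begin{equation}\label{Hb}
\jb y\ee^{y^2}|\pa_y^jH(t,y)|\le C\xi^{-(1+j)/2}\ee^{-y^2/(10\xi)},\qquad j=0,1,2 .
\end{equation}
For $0<\mu\le1$, a Gaussian integration gives
\[
\xi^{-1/2}\int_\R\ee^{-(y-z)^2/(10\xi)-\mu z^2}\dd z\le C\ee^{-\mu y^2/(1+10\mu\xi)}\le C\ee^{-(\mu-10\xi)y^2}.
\]
We now take $\xi=\Re(t-s)$, so that $|\mathrm ds|\le\sqrt2\,|\mathrm d\xi|$. Using \eqref{decr} and $\beta\ge20$, we obtain, for $j=0,1$,
\[
\ee^{\varphi(\Re t)+\mu(\Re t)y^2}|\pa_y^jS_D(t-s)f(s)|\le C\xi^{-j/2}\ee^{-(\Lambda+\beta y^2/2)\xi}[f].
\]
Integration in $\xi$ at fixed $y$ gives the bound $C(\Lambda+\beta y^2)^{-1+j/2}[f]$. This proves \eqref{h1}.

The same computation, with $\jb y\le\jb z\jb{y-z}$, bounds the terms involving $w^\ini$ in \eqref{h2}. The corresponding term in \eqref{h3} follows from the boundedness of $S_D$ on $L^1$. An additional factor $\ee^{-\eps^2k^2t}$ in the semigroups has modulus at most $1$, so it does not affect these estimates.

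\paragraph{Boundary terms.}
We have $|\pa_yH(t,y)|\le y|H(t,y)|/(2\Re t)$. With the weights, the boundary kernel is therefore bounded by
\[
Cy\,\xi^{-3/2}\ee^{-y^2/(10\xi)}\ee^{-\Lambda\xi}.
\]
Its integral in $\xi$ is bounded uniformly in $y$, and its integral in $(\xi,y)$ is at most $C\Lambda^{-1/2}$. This gives the first part of \eqref{h2}, and \eqref{h3}.

It remains to bound the integral in \eqref{dyH}. Let $\xi_0>0$. By \eqref{Hb}, the part $\xi\le\xi_0$ contributes at most $C\xi_0^{1/2}[h']$ to $[\jb y\pa_yw]$. On the part $\xi>\xi_0$, if it is nonempty, we integrate by parts and use $\pa_tH=\pa_y^2H$. The two endpoint terms and the remaining integral contribute at most $C\xi_0^{-1/2}[h]$. Optimizing in $\xi_0$ completes the proof of \eqref{h2}.\qed

\end{document}
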